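\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{quest}[theo]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ones}{\mathbf 1}

\begin{document}
\title[Hurwitz orbits of symplectic transvections]{Hurwitz orbits of symplectic transvections over the two-element field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the theorem of Clebsch and Hurwitz, the simply branched covers of the sphere with a given degree and genus form an irreducible family. We prove the corresponding theorem for the groups $\Sp(2n,2)$ and $\Or^\pm(2n,2)$, with transvections as local monodromies, for every $n\ge3$ and every number of branch points. The Hurwitz space is irreducible whenever it is nonempty, except for $\Or^+(8,2)$, where it has exactly two components. In large dimension we prove transitivity of the braid group for an arbitrary product, and we classify the braid orbits of connected distinguished bases modulo two. The proofs rest on a fact that holds for every tuple of symplectic transvections over $\F$: braid moves reach every conjugate of an entry under the group that the tuple generates.
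\end{abstract}
\maketitle

\section{Introduction}
Let $V$ be a finite-dimensional vector space over $\F$ with an alternating form $\omega$, which may be degenerate. A vector $v$ defines the \emph{transvection}
\[
T_v(x)=x+\omega(x,v)v.
\]
Two vectors $u,v$ are \emph{adjacent} if $\omega(u,v)=1$, and \emph{orthogonal} otherwise. This turns the entries of a tuple $A=(v_1,\dots,v_r)$ into the vertices of a graph, and we apply words such as connected and coclique to $A$ itself. We write $\gen A$ for the span of $A$ and call $T_A=T_{v_1}\cdots T_{v_r}$ its \emph{product}. We say that $A$ \emph{generates} the group $\Gamma_A$ generated by the $T_{v_i}$. The union of the $\Gamma_A$-orbits of the entries is denoted by $\Delta(A)$.

Replacing an entry $v$ by $u+v$, where $u$ is an adjacent entry, does not affect $\Gamma_A$. Such steps generate \emph{t-equivalence}. A basis is of \emph{orthogonal type} if it is t-equivalent to one whose graph is a tree containing $E_6$. The following theorem is found in \cite[Th.~10.1]{BH} and \cite{Janssen}.

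\begin{theo}[Brown, Humphries; Janssen]\label{th:BH}
Let $B$ be a basis of orthogonal type, and let $Q$ be the quadratic form that polarizes to $\omega$ and equals $1$ on $B$. The orbits of $\Gamma_B$ outside $\ker\omega$ are the level sets of $Q$.
\end{theo}

Seven \cite{Seven} found the orbits for the other connected bases, and Sj\"ostrand \cite{Sj} found the orbits of the dual action. So the action on a single vector or linear form is understood. Where these groups arise in geometry, however, the object to classify is the whole tuple of local monodromies. Changing the paths to the branch points acts on it by the \emph{Hurwitz moves}
\[
(\dots,u,v,\dots)\longleftrightarrow(\dots,T_uv,u,\dots),
\]
which define an action of the braid group. We call tuples in the same orbit \emph{equivalent} and write $A\sim A'$. This relation is much finer than t-equivalence, since it preserves the product as well as $\Gamma_A$ and $\Delta(A)$. The same moves make sense in any group, and the model result concerns transpositions \cite{Clebsch,Hurwitz,Kluitmann}.

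\begin{theo}[Clebsch, Hurwitz, Kluitmann]\label{th:clebsch}
Two tuples of transpositions that generate $\Sym(P)$ and have the same length and product are equivalent.
\end{theo}

\begin{quest}\label{qu}
When are two tuples of symplectic transvections over $\F$ equivalent?
\end{quest}

Section~\ref{sec:prev} surveys what is known, and Section~\ref{sec:results} states our answers. After the preparations in Section~\ref{sec:tools}, we determine in Section~\ref{sec:reach} which vectors Hurwitz moves can reach. Section~\ref{sec:radical} deals with the radical of the form. Tuples with trivial product are classified in Section~\ref{sec:identity}, and tuples of large rank in Section~\ref{sec:large}.

\section{Previous work}\label{sec:prev}
For a finite group $G$, the equivalence classes of generating tuples with product $1$ correspond to the irreducible components of the Hurwitz spaces of $G$-covers of the projective line; see \cite[Sec.~1]{Kanev}. The theorem of Conway, Parker, Fried and V\"olklein \cite{FV,Wood} describes these classes when the number of branch points is sufficiently large in terms of $G$.

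Results for every number of branch points are known for few families. Besides Theorem~\ref{th:clebsch}, they include Fried's theorem on $3$-cycles in alternating groups \cite{Fried} and Kanev's theorem on reflections in Weyl groups \cite{Kanev}. Reflection factorizations of other elements are studied in \cite{BGRW,LR,LW}. Through the Weyl groups of types $E_6$, $E_7$ and $E_8$, Kanev's theorem accounts for three small cases of Theorem~\ref{th:identity} below: $\Or^-(6,2)$, $\Sp(6,2)$ with even length, and one of the two classes for $\Or^+(8,2)$.

In singularity theory, Question~\ref{qu} is the reduction modulo two of the problem of describing the braid orbits of distinguished bases; see \cite{Brieskorn,Ebeling,HL}.

We borrow several ideas. Reducing a tuple to pairs of equal entries goes back to Clebsch and is central in \cite{Kanev,LR}. The minimization that opens Section~\ref{sec:reach} resembles an argument of Kanev. Describing linear forms by lamps, and by vertex colourings when the graph is a line graph, comes from the lit-only sigma game as presented in \cite{Sj}.

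\section{Main results}\label{sec:results}
Suppose that $\omega$ is nondegenerate and $\dim V=2n\ge6$. By a \emph{classical group} we mean $\Sp(V)$, or the group $\Or(q)$ of a quadratic form $q$ polarizing to $\omega$, with $\Or^+(6,2)\cong\Sym(8)$ left out. By McLaughlin \cite{McL}, every irreducible group generated by symplectic transvections over $\F$ is classical or symmetric. Together with Theorem~\ref{th:clebsch}, our first result therefore covers all such groups.

\begin{theo}\label{th:identity}
Let $G$ be a classical group in dimension $2n$. Tuples of $r$ nonzero vectors that generate $G$ and have product $1$ exist if and only if
\begin{itemize}
\item $r\ge4n+1$, when $G$ is symplectic,
\item $r\ge4n$ and $r$ is even, when $G$ is orthogonal.
\end{itemize}
They then form a single equivalence class, unless $G=\Or^+(8,2)$, in which case they form exactly two.
\end{theo}

Thus the Hurwitz space of $G$-covers with $r$ branch points of transvection type is empty or irreducible, with that one exception.

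A \emph{Seifert space} is a finite-dimensional space $X$ over $\F$ with a nondegenerate bilinear form $\chi$. We put
\[
Q(x)=\chi(x,x),\qquad \omega(x,y)=\chi(x,y)+\chi(y,x),\qquad R=\ker\omega .
\]
We call $R$ the \emph{radical} of $X$, and the rank of $\omega$ the \emph{rank} of $X$. A \emph{frame} is a tuple $(e_1,\dots,e_k)$ with $\chi(e_i,e_i)=1$ and $\chi(e_j,e_i)=0$ for $j>i$. A frame that spans $X$ is a \emph{distinguished basis}. Hurwitz moves take frames to frames.

\begin{theo}\label{th:bases}
Let $B$ and $B'$ be distinguished bases of a Seifert space $X$.
\begin{enumerate}
\item[(a)] If both are of orthogonal type and $X$ has rank at least $2^{49}$, then $B\sim B'$.
\item[(b)] If $B$ is connected and not of orthogonal type, then $B\sim B'$ if and only if $\Delta(B)=\Delta(B')$.
\end{enumerate}
\end{theo}

In matrix terms, part (a) says that two unitriangular matrices over $\F$, of orthogonal type and large rank, lie in the same braid orbit exactly when they are congruent. It gives the full analogue of Theorem~\ref{th:clebsch} in large dimension.

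\begin{theo}\label{th:product}
Let $G$ be a classical group in dimension at least $2^{49}$. Two tuples of nonzero vectors that generate $G$ are equivalent if and only if they have the same length and product.
\end{theo}

\begin{remark}
The exception $\Or^+(8,2)$ shows that Theorems~\ref{th:bases}(a) and~\ref{th:product} need some bound. Ours comes from Ramsey's theorem and is surely far from optimal. We leave the best bound open.
\end{remark}

All three theorems depend on the following one, which has no hypothesis on the form or the graph.

\begin{theo}\label{th:reach}
For any tuple $A$, every vector of $\Delta(A)$ is an entry of some tuple equivalent to $A$.
\end{theo}

\section{Tools and notation}\label{sec:tools}
\subsection{Frames and free covers}
Moving one block past another gives
\begin{equation}\label{eq:block}
(A,B)\sim(T_AB,A)\sim(B,T_B^{-1}A).
\end{equation}
In particular, orthogonal blocks commute. Hurwitz moves preserve the spans of the connected components.

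Write $F\preceq A$ if $F$ is a subsequence of a tuple equivalent to $A$. In that case $A\sim(F,W)\sim(W',F)$ for some $W$ and $W'$, because the entries of $F$ can be moved unchanged to either end. Hence $\preceq$ is transitive. If $(F,W)$ is a distinguished basis, then $\gen W=\{y:\chi(y,F)=0\}$, which depends only on $F$.

The \emph{free cover} of $A=(v_1,\dots,v_r)$ is the Seifert space $X$ with distinguished basis $(e_1,\dots,e_r)$ and $\chi(e_i,e_j)=\omega(v_i,v_j)$ for $i<j$. The linear map $p\colon X\to V$ with $pe_i=v_i$ preserves $\omega$ and commutes with Hurwitz moves. We use it to apply results about frames to arbitrary tuples.

\begin{lemma}\label{lm:iota}
Define $\iota\colon V\to X$ by $\chi(z,\iota v)=\omega(pz,v)$. Then $p\iota=1+T_A$. In particular, all distinguished bases of a Seifert space have the same product.
\end{lemma}
\begin{proof}
Applying the transvections one at a time gives $T_Av=v+\sum\lambda_iv_i$, where $\lambda_i=\omega(v_i,v)+\sum_{j>i}\lambda_j\omega(v_i,v_j)$. These equations say that $\iota v=\sum\lambda_ie_i$. For the last claim, take $V=X$ and $p=1$.
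\end{proof}

A vector is \emph{attached} to a tuple $C$ if it is adjacent to some entry of $C$.

\begin{lemma}\label{lm:attach}
If $(C,W)$ or $(W,C)$ is connected and $C$ is nonempty, then $W$ is equivalent to a tuple whose entries are all attached to $C$.
\end{lemma}
\begin{proof}
If there are unattached entries, then one of them, $w$, is adjacent to an attached entry $w'$. Move $w$ unchanged until it is next to $w'$. The entries it passes change by multiples of $w$ and keep their status. One more move replaces $w$ by the attached vector $w+w'$. Repeat.
\end{proof}

\subsection{The two types of connected bases}
In the \emph{line graph} of a loopless multigraph, two edges are adjacent when they share exactly one endpoint. We use the following theorem from \cite{Cuypers}; see also \cite[Sec.~3]{Sj}.

\begin{theo}[Cuypers]\label{th:cuypers}
For a connected basis, the following are equivalent: it is of orthogonal type; its graph is not a line graph of a multigraph; some six of its entries are t-equivalent to a tuple with graph $E_6$.
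\end{theo}

We call such six entries an \emph{$E_6$-set}. They span a nondegenerate quadratic space of type $\Or^-(6,2)$. For brevity, a connected frame is \emph{full} if it is a basis of orthogonal type of its span, and of \emph{line type} otherwise. Hurwitz moves preserve the type. For a full basis, Theorem~\ref{th:BH} gives
\begin{equation}\label{eq:delta}
\Delta(B)=\{x\in X\setminus R: Q(x)=1\}.
\end{equation}
Nonadjacent edges of a multigraph are disjoint or parallel, so we have the following \emph{claw test}. A connected frame is full if some entry has three pairwise orthogonal neighbours with distinct neighbourhoods.

Let $B$ be of line type, coming from a multigraph with vertex set $P$. Regard the even subsets of $P$ as a vector space with the form $|y\cap z|\bmod2$, and call any two-element subset an \emph{edge}. Sending each entry to its set of endpoints defines a linear map $\partial$ that preserves the forms. It intertwines $T_e$ with the transposition $\partial e$.

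\begin{lemma}\label{lm:line}
If $B$ is of line type, then $\Delta(B)=\{x:\partial x\text{ is an edge}\}$.
\end{lemma}
\begin{proof}
The inclusion $\subseteq$ is clear, and we may assume $|P|\ge3$. Let the entries $C$ form a spanning tree. Every vector of $\gen C$ over an edge lies in $\Delta(C)$. For another entry $w$, let $e\in\gen C$ have $\partial e=\partial w$, and put $\rho_w=w+e$. These vectors span $\ker\partial$. We have $T_wT_e(y)=y+\omega(y,e)\rho_w$. By conjugation, $\Gamma_B$ contains $y\mapsto y+|\partial y\cap f|\rho_w$ for every edge $f$. Hence $\Delta(B)$ is closed under adding $\rho_w$.
\end{proof}

\begin{lemma}\label{lm:generate}
Let $V$ be nondegenerate. A tuple of nonzero vectors generates a classical group if and only if it spans $V$ and the basis of its free cover is full. The group is $\Or(q)$ if $Q=q\circ p$ for some $q$, and $\Sp(V)$ otherwise.
\end{lemma}
\begin{proof}
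Classical groups are generated by their transvections \cite{Dieudonne}, so \eqref{eq:delta} gives sufficiency and identifies the group. Conversely, a generating tuple $A$ is spanning and connected, since the group is irreducible. If its cover were of line type, then $|P|\le2n+2$ and $|\Delta(A)|\le\binom{2n+2}2$. But $|\Delta(A)|$ is at least $36$ for $n=3$, and at least $2^{2n-1}-2^{n-1}$ for $n\ge4$.
\end{proof}

\subsection{Stars}
For a vector $s$ in a Seifert space, put $\tau_s(y)=y+\chi(y,s)s$. If a frame $I$ is a coclique, then $\chi$ on $\gen I$ is the dot product of $\F^{|I|}$. Let $\ones$ denote the all-ones vector.

\begin{lemma}\label{lm:star}
Let $(I,u)$ be a frame such that $I$ is a coclique and $u$ is adjacent to all its entries.
\begin{enumerate}
\item[(a)] If $I$ has three entries with sum $s$, then $(I,u)\sim(s,I+u+s)$.
\item[(b)] If $s$ is the sum of an even number of entries of $I$, then $(I,u)\sim(\tau_sI,u)$.
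\item[(c)] Let $a_1,\dots,a_j\in\F^{|I|}$ list the values on $I$ of linear forms $\alpha_1,\dots,\alpha_j$. Suppose $a_i'\cdot a_k'=a_i\cdot a_k$ for all $i,k$, and that both $(\ones,a_1,\dots,a_j)$ and $(\ones,a_1',\dots,a_j')$ are linearly independent. Then moves of type \textup{(b)} turn $I$ into a coclique on which each $\alpha_i$ has the values $a_i'$.
\end{enumerate}
Parts \textup{(b)} and \textup{(c)} also hold for a frame $(u,I)$.
\end{lemma}
Note that the moves in (b) preserve $\gen I$ and the hypotheses of the lemma.
\begin{proof}
In (b) we may reorder $I$ and ignore the entries not occurring in $s$. So in both (a) and (b), let $s$ be the sum of all of $I$. By \eqref{eq:block},
\[
(I,u)\sim(u+s,I)\sim(I+u+s,u+s).
\]
If $|I|$ is odd, the entries of $I+u+s$ sum to $u$, and one more step gives $(s,I+u+s)$. If $|I|$ is even, they sum to $s$, and we get $(u,I+u+s)\sim(I+s,u)$. For the other order, use $(u,I)\sim(I,u+\ones)$ and $\tau_s\ones=\ones$.

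A move of type (b) replaces each $a_i$ by $\tau_sa_i$. Suppose we have achieved $a_k=a_k'$ for $k<i$. By independence there is a $t$ with $t\cdot\ones=t\cdot a_k=0$ for $k<i$ and $t\cdot a_i=t\cdot a_i'=1$. Then $\tau_{t+a_i+a_i'}\tau_t$ fixes these $a_k$ and takes $a_i$ to $a_i'$.
\end{proof}

\section{Reaching a single vector}\label{sec:reach}
This section proves Theorem~\ref{th:reach}. We show that an unreachable vector would force the graph to be a line graph, in a way that keeps the vector out of $\Delta$.

A \emph{tree on $P$} is a frame $C$ with an $\omega$-preserving identification of $\gen C$ with the even subsets of $P$, under which the entries form a spanning tree. The product of the corresponding transpositions is a cycle $\pi$, which orders $P$ cyclically. By Theorem~\ref{th:clebsch}, for every noncrossing matching $L$ we have
\begin{equation}\label{eq:matching}
C\sim(L,C'),
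\end{equation}
where $C'$ consists of trees on the cycles of the permutation $T_L\pi$.

For any vector $w$, there is a black and white colouring of $P$ such that $\omega(w,y)$ is the parity of the number of black points of $y$, for all $y\in\gen C$. It is unique up to swapping the colours. Let $d(w)$ be the size of the smaller colour class. We make two observations.
\begin{itemize}
\item If $(C,w)$ is a frame and $d(w)=1$, then it is a tree with one more point.
\item If $|P|$ is even, some noncrossing perfect matching has $d(w)$ edges adjacent to $w$. To find it, repeatedly match and delete two consecutive points, of different colours whenever possible.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:reach}]
Passing to the free cover and to a component, we may consider a connected distinguished basis $B$ of $X$ with at least two entries. We use induction on its length. Let $x\in\Delta(B)$, so that $Q(x)=1$ and $x\notin R$.

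Call a vector $e$ \emph{lit} if $\chi(e,x)=1$, and let $k$ be the least number of lit entries in a basis equivalent to $B$. In such a basis, move the unlit entries unchanged to the end. This gives $(L,U)$, where $L$ consists of $k$ lit vectors and $U$ of unlit ones. The frame $L$ is a coclique, since two adjacent entries could be brought together to produce an unlit one. The sum of $L$ pairs with every basis vector as $x$ does, so it equals $x$. Hence $k\equiv Q(x)$ is odd. If $k=1$ we are done, so assume $k\ge3$.

Conversely, if $B\sim(L,U)$ for a coclique $L$ with sum $x$, then the lit entries are those of $L$. We obtain:

\smallskip
$(*)$ \emph{If $B\sim(L,U)$, where $L$ is a coclique of size $k$ with sum $x$, then no vector of $\Delta(U)$ is adjacent to three entries of $L$.}
\smallskip

Indeed, by induction such a vector could be made the first entry of $U$. Lemma~\ref{lm:star}(a) would then replace three lit entries by one.

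\emph{Step 1: there is a tree $C\preceq B$ on a set $P$ such that $x\in\gen C$, and $x$ is a proper subset of $P$ with $2k$ points.} We call such trees \emph{good}.

Consider bases $(C_1,\dots,C_j,W)\sim B$, where the $C_i$ are mutually orthogonal trees on even sets $P_i$, with $x=\sum P_i$ and $\sum|P_i|=2k$. The basis $(L,U)$ is one, with $j=k$. Suppose $j\ge2$. Summing the interior vertices of a shortest path between two different trees gives a vector $w\in\Delta(W)$ attached to both. By induction we may take it to be the first entry of $W$. Let $d_i$ be the value of $d(w)$ on $C_i$. By \eqref{eq:matching}, the second observation and $(*)$, we have $\sum d_i\le2$. So exactly two of the $d_i$ equal $1$, and $w$ joins these two trees into one. Repeating this, we reach $j=1$.

Since $x\notin R$, some entry $w$ of $W$ is now adjacent to $x=P_1$. Then $d(w)$ is odd and, as before, at most $2$. So $(C_1,w)$ is a good tree.

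\emph{Step 2: if $C$ is good and $(C,w)\preceq B$, then $d(w)\le2$.}

Suppose each colour occurs at least three times. Let $p_1,\dots,p_{2k}$ be the points of $x$ in cyclic order, and cut $P$ into the arcs $A_i=[p_i,p_{i+1})$. Take $L=\{p_1p_2,p_3p_4,\dots\}$ in \eqref{eq:matching}. The cycles of $T_L\pi$ are the odd-numbered arcs and the union $M$ of the even-numbered arcs. So $\Delta(C',w)$ contains vectors whose colourings are obtained from that of $w$ by arbitrary permutations within these sets.

Let $b_o,b_e$ count the black points in the odd and in the even arcs, and let $b_o',b_e'$ count the odd and the even arcs containing a black point. Define $h_o,h_e,h_o',h_e'$ likewise for white. Suppose that
\begin{equation}\label{eq:colours}
b_o'+b_e\ge3\quad\text{and}\quad h_o'+h_e\ge3.
\end{equation}
Since also $b_o'+h_o'\ge3$ and $b_e+h_e\ge3$, there is an integer $j$ with
\[
\max(0,3-h_o',3-b_e)\le j\le\min(3,b_o',h_e).
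\]
By Hall's theorem we can pick $j$ black and $3-j$ white points from three different odd arcs. We can also pick $j$ white and $3-j$ black points from $M$. After permuting, three edges of $L$ have endpoints of different colours, which contradicts $(*)$.

Thus \eqref{eq:colours} fails. By shifting the numbering, it also fails with $o$ and $e$ interchanged. If the two failures concern different colours, say $b_o'+b_e\le2$ and $h_e'+h_o\le2$, we contradict $b_o'+h_o\ge3$ and $b_e+h_e'\ge3$. If both concern black, then $b_o,b_e\le2$. As $b_o+b_e\ge3$, both are positive. So $b_o',b_e'\ge1$ and $b_o,b_e\le1$, again a contradiction. White is symmetric.

Now choose a good tree $C$ with $|P|$ maximal, and write $B\sim(C,W)$. We have $|P|\ge7$. By Step~2 and maximality, $d(w)\in\{0,2\}$ for all entries $w$ of $W$. The same holds for any other good tree of this size.

\emph{Step 3: let $w$ be an entry of $W$ with $d(w)=2$, and let $e\in\gen C$ be its smaller colour class. Then $\rho=w+e$ lies in $R$.}

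The vector $\rho$ is orthogonal to $C$ and to $w$. If $\rho\notin R$, then $(C,w,w')\preceq B$ for some $w'$ adjacent to $\rho$. Extend the identification of $\gen C$ to a map $\partial$ on $\gen{C,w}$ with kernel $\gen\rho$. By Theorem~\ref{th:clebsch},
\[
(C,w)\sim(C_1,C_2,e,e+\rho),
\]
where $C_1$ and $C_2$ are trees on the two parts of a partition $P=P_1\sqcup P_2$, and $e$ joins the parts.

The last two entries can pass any entry $t$ in two ways. Either they are both transformed by $T_t$, or they stay unchanged and $t$ changes by a multiple of $\rho$. So, keeping $\partial C_1$ and $\partial C_2$, we can arrange that $\partial e$ is any edge between the parts. Since $\emptyset\ne x\ne P$, we may take $\partial e=\{a,b\}$ with $a\notin x$ and $b\in x$. Say $a\in P_1$ and $b\in P_2$.

For $c\in P$, let $\sigma_c$ be the linear involution of $\gen{C,w}$ that adds $\rho$ to $y$ when $c\in\partial y$. The map $T_eT_{e+\rho}$ acts as $\sigma_a$ on $C_1$ and as $\sigma_b$ on $C_2$. Put $D=(C_1,C_2,e)$. Move $e,e+\rho$ unchanged past neither, one or both of $C_1$ and $C_2$, and then omit one of these two vectors. This shows that each of $D$, $\sigma_aD$, $\sigma_bD$ and $\sigma_a\sigma_bD$, suitably ordered, is $\preceq(C,w)$. Each is a tree on $P$ by means of $\partial$.

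Since $\sigma_bx=x+\rho$, one of $D$ and $\sigma_bD$ has $x$ in its span. Call it $D'$. Since $\sigma_ax=x$, both $D'$ and $\sigma_aD'$ are good trees of maximal size. The colourings that $w'$ induces on them differ exactly at $a$. As $|P|\ge7$, they cannot both have $d\in\{0,2\}$. This proves Step~3.

By Step~3, the entries of $W$ with $d=0$ are orthogonal both to $C$ and to the entries with $d=2$. By connectedness there are none. So the identification of $\gen C$ extends to an $\omega$-preserving linear map $\partial$ on $X$ that sends every entry of $(C,W)$ to an edge. It then sends every vector of $\Delta(B)$ to an edge. But $\partial x$ has $2k\ge6$ points, a contradiction.
\end{proof}

\section{Handling the radical}\label{sec:radical}
Let $B$ be a connected distinguished basis of $X$. Put $R_0=\{\rho\in R:Q(\rho)=0\}$ if $B$ is full, and $R_0=\ker\partial$ if $B$ is of line type. In both cases $R_0$ is a subspace of $R$ on which $Q$ vanishes. We show that equivalence can be tested modulo $R_0$.

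\begin{lemma}\label{lm:duplicate}
For every nonzero $\rho\in R_0$ there are $x$ and $W$ with $B\sim(x,x+\rho,W)$.
\end{lemma}
\begin{proof}
Choose a set $C$ of entries as follows. If $B$ is full, let $C$ be an $E_6$-set, and use Lemma~\ref{lm:attach} to attach all other entries to it. Otherwise let $C$ be a spanning tree. In both cases $\rho\notin\gen C$, so some entry outside $C$ occurs in $\rho$. Move that entry to the front, leaving the others unchanged.

We get $B\sim(x,U)$, where $U$ is connected and of the same type as $B$, and $X=\gen U\oplus\gen\rho$. Thus $x+\rho\in\gen U$. Since $x\notin R$, we have $x+\rho\in\Delta(U)$ by \eqref{eq:delta} or Lemma~\ref{lm:line}. Now apply Theorem~\ref{th:reach} to $U$.
\end{proof}

\begin{lemma}\label{lm:lift}
If a distinguished basis $B'$ of $X$ agrees with $B$ entrywise modulo $R_0$, then $B'\sim B$.
\end{lemma}
\begin{proof}
The isometries $\phi$ of $\chi$ with $\phi B\sim B$ form a group. It contains $\tau_\rho$ for every $\rho\in R_0$. Indeed, in Lemma~\ref{lm:duplicate}, $\tau_\rho$ fixes $W$ and swaps the orthogonal entries $x$ and $x+\rho$.

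The linear map $\phi$ taking $B$ to $B'$ preserves $\omega$, hence $\chi$, and $S=(1+\phi)X$ lies in $R_0$. We show by the usual induction on $\dim S$ that any such isometry is a product of maps $\tau_\rho$ with $\rho\in S$. These maps fix every fixed vector of $\phi$.

If $\chi(y,y+\phi y)=1$ for some $y$, take $\rho=y+\phi y$. Then $\tau_\rho\phi$ also fixes $y$, and so it has a smaller space $S$. If there is no such $y$ and $S\ne0$, take any nonzero $\rho\in S$. Then $\chi(y,y+\tau_\rho\phi y)=\chi(\phi y,\rho)\chi(y,\rho)$ is not identically zero, and the first case applies to $\tau_\rho\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bases}\textup{(b)}]
Necessity is clear. Suppose $\Delta(B)=\Delta(B')$, and assume $|P|\ge3$, since otherwise $\dim X=1$. Then $\partial B$ and $\partial B'$ are tuples of transpositions generating $\Sym(P)$. They have the same product by Lemma~\ref{lm:iota}. By Theorem~\ref{th:clebsch} we may assume $\partial B=\partial B'$, and Lemma~\ref{lm:lift} applies.
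\end{proof}

\section{The case where the product is the identity}\label{sec:identity}
Throughout this section, $A$ is a tuple of nonzero vectors with product $1$ that generates a classical group $G$. By a \emph{pair} $u$ we mean two consecutive entries equal to $u$. We use three standard consequences of \eqref{eq:block}; see \cite[Sec.~1]{Kanev}.
\begin{itemize}
\item A pair can be moved anywhere without changing any entry.
\item A pair $u$ can be \emph{conjugated} by any other entry $v$, that is, replaced by the pair $T_vu$, without changing anything else.
\item $A\sim gA$ for every $g\in G$.
\end{itemize}
Call a tuple equivalent to $A$ \emph{reduced} if it consists of as many pairs as possible, followed by a remainder $Z$. The product of $Z$ is $1$. We first determine $Z$.

\begin{lemma}\label{lm:coclique}
The remainder $Z$ is a coclique of distinct vectors.
\end{lemma}
\begin{proof}
Two equal entries would give another pair. Let $Z_i$ be the components of $Z$, with spans $V_i$ and products $g_i$. The $V_i$ are mutually orthogonal and $(1+g_i)V\subseteq V_i$. So $\prod g_i=1$ gives $\sum(1+g_i)=0$, and hence $(1+g_i)V$ is orthogonal to $V_i$.

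Let $p\colon X\to V$ be the free cover of $Z_i$. By Lemma~\ref{lm:duplicate} and the maximality of the number of pairs, $\ker p\cap R_0=0$. Since $\ker p\subseteq R$ and $\dim R/R_0\le1$, we get $\dim\ker p\le1$. The map $\iota$ has the same rank as $p$, so $(1+g_i)V=p\iota V$ has codimension at most one in $V_i$. An alternating form has even rank, so $\omega$ vanishes on $V_i$. Thus $Z_i$ is a single vector.
\end{proof}

The \emph{support} $I(y)$ of a vector $y$ is its set of neighbours in $Z$. Since $T_Zy=y$, the vectors of $I(y)$ sum to zero. It follows that any two supports, equal or not, meet in an even number of points. The supports form a binary code of dimension $\dim\gen Z$. This code is spanned by the supports of the pairs, because $A$ spans $V$.

\begin{lemma}\label{lm:supports}
Let $u$ and $u'$ be two pairs of a reduced tuple.
\begin{enumerate}
\item[(a)] No proper nonempty subset of $I(u)$ sums to zero.
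\item[(b)] If $I(u)$ meets $I(u')$, then conjugations turn $u'$ into a pair with support $I(u)+I(u')$.
\item[(c)] $|I(u)|$ is $0$ or $4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Such a subset has even size, since $u$ is adjacent to all its points. Let $\rho$ be its sum in the free cover of $(I(u),u)$. Lemma~\ref{lm:star}(c), applied to $\chi(\cdot,\rho)$, makes $\rho$ the sum of just two entries. Their images in $V$ form a new pair, which is impossible.

(b) If $u$ and $u'$ are orthogonal, first conjugate $u'$ by a common neighbour in $Z$. Then conjugate it by $u$.

(c) Among all reduced tuples and their pairs, choose $u$ so that $I=I(u)$ is largest, and suppose $I\ne\emptyset$. Then $|I|\ge4$. Call a pair $u'$ \emph{crossing} if its \emph{trace} $I(u')\cap I$ is neither $\emptyset$ nor $I$. Its \emph{outer part} $I(u')\setminus I$ has even size and is nonempty by (a). Lemma~\ref{lm:star}(c) changes $I$ so that the trace gets size $|I|-2$. By maximality, every outer part therefore has exactly two points.

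Consider two crossing pairs whose traces are neither equal nor complementary. After adding $I$ to one of the supports by (b), if necessary, the traces meet. By (b) again, the sum of the two supports belongs to a crossing pair. Hence the two outer parts share exactly one point.

By (a), the traces of all pairs span the even subsets of $I$. Choose crossing pairs $u_1,\dots,u_{|I|-2}$ whose traces form a basis modulo $I$, with outer parts $e_1,\dots,e_{|I|-2}$. If $|I|>4$, the previous paragraph shows that $e_3$ meets each of $e_1$, $e_2$ and $e_1+e_2$ in exactly one point. This is impossible by parity.
\end{proof}

\begin{prop}\label{pr:remainder}
One of the following holds.
\begin{enumerate}
\item[(i)] $Z$ is empty.
\item[(ii)] $G$ is symplectic, and $Z$ consists of the seven nonzero vectors of a three-dimensional space.
\item[(iii)] $G=\Or^+(8,2)$, and $Z$ is the complement of a hyperplane in a four-dimensional space.
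\end{enumerate}
\end{prop}
\begin{proof}
Suppose $Z\ne\emptyset$, and take $u,u_1,u_2$ as in the last proof. The union $Z_7$ of their supports has seven points, one for each nonzero membership pattern in the three sets. So $Z_7$ is a Fano plane. The support of any pair has at most four points and meets these three sets evenly. It therefore meets $Z_7$ in the empty set, a line, or the complement of a line.

Any two lines meet in an odd number of points. So all supports of the second kind have the same fourth point $z_8$, and supports of the first kind avoid it. Let $Z'$ be $Z_7$, together with $z_8$ if it exists. The support of each pair is contained in $Z'$ or disjoint from it.

If $Z'\ne Z$, take a shortest path from $Z'$ to $Z\setminus Z'$. Conjugating along it produces a pair equal to the sum of its interior vertices. The support of this pair meets both $Z'$ and $Z\setminus Z'$. Its part in $Z'$ is a sum of supports and so sums to zero, contradicting Lemma~\ref{lm:supports}(a). Thus $Z=Z'$.

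If $|Z|=7$, the code of supports has dimension three, and so has $\gen Z$. No quadratic form equals $1$ on two orthogonal vectors and on their sum, so we are in case (ii).

If $|Z|=8$, the code is the extended Hamming code, which has dimension four and contains $Z$. So $Z$ has the shape stated in (iii), and it remains to identify $G$.

Let $S$ consist of three points of $I(u)$ and the point $e_1\cap e_2$. Let $A'$ consist of the pairs followed by $S$. By Lemma~\ref{lm:star}(a), if three points of the support of a pair lie in $\Delta(A')$, so does the fourth. Apply this in turn to $I(u)$, $I(u_1)$, $I(u_2)$ and a support through $z_8$. We find that $Z\subseteq\Delta(A')$, so $\Delta(A')=\Delta(A)$. Moreover, $S$ is a basis of $\gen Z$, and $Z\setminus S=S+s$, where $s$ is the sum of $S$.

Suppose some $v\in\Delta(A)$ is adjacent to all of $Z$. Theorem~\ref{th:reach} makes $v$ the last entry of $A'$. Apply Lemma~\ref{lm:star}(b) to $(v,S+s)$ and then restore $A'$. This gives $A\sim(A',S+s)\sim(A',S)$, which yields four more pairs, a contradiction.

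So $G=\Or(q)$, and $q$ vanishes on the set of vectors adjacent to all of $Z$. This set is a coset $v+\gen Z^\perp$. Hence $\omega$ vanishes on $\gen Z^\perp$, and $\dim V=8$. The vector $v$ and the even sums of $S$ span a totally singular four-dimensional space, so $G=\Or^+(8,2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:identity}]
We give a normal form for each case of Proposition~\ref{pr:remainder}. Let $k$ be the number of pairs.

\emph{Case \textup{(i)}.} If $G=\Or(q)$, put $\tilde V=V$. If $G=\Sp(V)$, let $\tilde V=V\oplus\gen\rho$ have radical $\gen\rho$, choose a quadratic form $q$ on it with $q(\rho)=1$, and lift each vector to its preimage with $q=1$. Lifting commutes with conjugation. The lifted pairs span $\tilde V$, since $G$ preserves no quadratic form on $V$.

By Lemma~\ref{lm:generate}, six of the pairs form an $E_6$-set, and conjugations give them the graph $E_6$. By Witt's theorem and $A\sim gA$, we may take them to be six fixed vectors. Let $V_0$ be their span, and write $\tilde V=V_0\perp V_1$. Write each other pair as $a+b$, with $a\in V_0$ and $b\in V_1$.

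By connectedness, conjugations make every $a$ nonzero. By Theorem~\ref{th:BH}, conjugation by the six fixed vectors replaces $a$ by any nonzero vector of $V_0$ with the same value $q(a)=1+q(b)$. So only the list of the vectors $b$ matters, and this list spans $V_1$.

In $V_0$, all values of $q(a)$, $q(a')$ and $\omega(a,a')$ are realized by distinct nonzero vectors $a,a'$. We can therefore make any two pairs $a+b$ and $a'+b'$ adjacent, with $a\ne a'$. A conjugation then replaces $b'$ by $b+b'$. Such operations connect any two spanning lists of the same length. Hence the class of $A$ depends only on $k$.

By Lemma~\ref{lm:generate}, every spanning list occurs. So this type of tuple exists exactly for $r=2k$ with $k\ge\dim\tilde V$.

\emph{Case \textup{(ii)}.} Choose pairs $u_1,u_2,u_3$ with independent supports, and let $l_1,l_2,l_3$ be the dual basis of $\gen Z$. Conjugating $u_j$ by $l_i+l_j$ changes its adjacency to $u_i$ and not to the third pair. So we can make $(l_i,u_i)$ a symplectic basis of a six-dimensional space $V_0$. By Witt's theorem we may take it to be a fixed one.

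By the claw test and Lemma~\ref{lm:generate}, $Z$ and the $u_i$ generate $\Sp(V_0)$. The argument of case (i) now applies to $V=V_0\perp V_1$, with $a$ ranging over all nonzero vectors of $V_0$. We get one class for each $r=2k+7$ with $k\ge2n-3$.

\emph{Case \textup{(iii)}.} Choose pairs $u_1,\dots,u_4$ whose supports form a basis of the code. The word $Z$ is a sum of at least two of these supports. If there are more than two terms, then two of them meet, and Lemma~\ref{lm:supports}(b) shortens the sum. So assume $Z=I(u_1)+I(u_2)$. Then $u_1$ and $u_2$ are orthogonal, by Lemma~\ref{lm:supports}(c).

Let $l_1,\dots,l_4$ be the dual basis of $\gen Z$. The set $Z$ consists of the vectors of $\gen Z$ adjacent to $u_1+u_2$. Make $u_3$ orthogonal to $u_4$ by conjugating it by $l_1+l_3+l_4$ if necessary. Remove the other adjacencies using the vectors $l_i+l_j$ with $i\le2<j$. Now $(l_i,u_i)$ is a symplectic basis on which $q$ has prescribed values, so it is unique up to $G$. Such a basis exists, as these values give Arf invariant $0$.

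By the claw test and Lemma~\ref{lm:generate}, $Z$ and the $u_i$ generate $G$. So all other pairs can be conjugated to one fixed vector. We get one class for each even $r\ge16$.

Finally, for $\Or^+(8,2)$ the normal forms (i) and (iii) are inequivalent. This group is $W(E_8)/\{\pm1\}$, and each transvection lifts to a unique reflection. The product of the lifts is invariant under Hurwitz moves. It is $1$ in case (i). In case (iii) it is $-1$, because $Z$ lifts to eight mutually perpendicular roots.
\end{proof}

\section{The case of large rank}\label{sec:large}
Our plan is to make two bases agree one entry at a time, until what is left is covered by Theorem~\ref{th:identity}. For this we need a version of Theorem~\ref{th:reach} that can be iterated.

\begin{prop}\label{pr:remove}
Let $B$ be a full distinguished basis of a Seifert space of rank at least $2^{46}$, and let $x\in\Delta(B)$. Then $B\sim(x,U)$ with $U$ full.
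\end{prop}
\begin{proof}
By Theorem~\ref{th:reach} and Lemma~\ref{lm:attach}, $B\sim(x,U)$ with all entries of $U$ adjacent to $x$. Put $Y=\gen U$. Call a tuple in $Y$ \emph{free} if it is linearly independent modulo the radical of $Y$.

\emph{Step 1: $B\sim(x,W,I)$, where $I$ is a free coclique of size $16$ with a common neighbour $z\in\Delta(x,W)$.}

An $E_6$-set together with $x$ forms a full frame $C=(x,C')$ with at most seven entries. Write $B\sim(C,Z)$, with all entries of $Z$ attached to $C$. Since $Y$ has rank at least $2^{46}-2$, the tuple $Z$ has a free subsequence of length $2^{46}-8$. Among these entries, $2^{39}$ have the same neighbours in $C$. Since $\binom{46}{15}<2^{39}$, Ramsey's theorem finds among them a coclique of size $16$ or a clique $z_1,\dots,z_{32}$.

In the first case, move the coclique to the end and take $z$ in $C$. In the second case, put $u_i=z_{2i-1}+z_{2i}$ and use $(z_{2i-1},z_{2i})\sim(z_{2i},u_i)$. The $u_i$ form a free coclique $I$ orthogonal to $C$, and $u_i$ is adjacent to $z_{2j}$ only for $j=i$. Thus
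\[
B\sim(C,z_2,z_4,\dots,z_{32},Z',I)
\]
for some $Z'$. Add to $z_2+z_4+\dots+z_{32}$ the $64$ vectors spanned by the $E_6$-set. Each of the sums is adjacent to all of $I$. At least $28$ of them have $Q=1$, and at most one is orthogonal to the $E_6$-set. The frame $(C,z_2,\dots,z_{32})$ is full, so \eqref{eq:delta} provides $z$.

\emph{Step 2: $B\sim(x,U)$, where $U$ contains a free coclique of at least $14$ neighbours of $x$.}

By Theorem~\ref{th:reach} we can make $z$ the last entry of $(x,W)$, apply Lemma~\ref{lm:star}(c) to $(z,I)$, and then restore $(x,W)$. In this way any given vector attached to $I$ can be made adjacent to at least $14$ entries of $I$. If $x$ is attached to $I$, we are done.

Otherwise, summing the interior of a shortest path from $x$ to $I$ gives a vector $w\in\Delta(W)$ that is adjacent to $x$ and attached to $I$. Make it the last entry of $W$, and make it adjacent to at least $14$ entries of $I$. Then $(w,I)\sim(T_wI,w)$, and the free coclique $T_wI$ contains at least $14$ neighbours of $x$.

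\emph{Step 3: making $U$ full.}

Enlarge this coclique by one neighbour of $x$ from each component of $U$ that it misses. Call the result $J$, and write $U\sim(J,W)$. Every component of $W$ has an entry attached to $J$.

For an entry $w$ of $W$, let $a(w)\in\F^{|J|}$ list its adjacencies to $J$. A vector of $\gen J$ orthogonal to $W$ lies in the radical of $Y$, so the $a(w)$ span a space of dimension at least $14$. Choose entries $w_1,w_2,w_3$ such that $\ones,a(w_1),a(w_2),a(w_3)$ are independent.

The seven matrices $vv^T$, for nonzero $v\in\F^3$, span the symmetric $3\times3$ matrices and sum to zero. So there are multiplicities $m_v\in\{1,2\}$ such that $\sum m_vvv^T$ is the Gram matrix of the $a(w_i)$ and $\sum m_v\equiv|J|\pmod2$. Since $|J|\ge14$, we can increase one multiplicity by an even number to get $\sum m_v=|J|$.

By Lemma~\ref{lm:star}(c), $(x,J)\sim(x,J')$, where exactly $m_v$ entries of $J'$ have adjacency pattern $v$ to $w_1,w_2,w_3$. Then $(J',w_1,w_2,w_3)$ is connected, and hence so is $(J',W)$. The claw test at $w_1$ shows that $(J',W)$ is full.
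\end{proof}

\begin{lemma}\label{lm:embed}
A Seifert space of rank at least $4h$ contains a frame $(f_1,\dots,f_h)$ with any prescribed graph, such that the $2h$ linear forms $\chi(f_i,\cdot)$ and $\chi(\cdot,f_i)$ are independent.
\end{lemma}
\begin{proof}
Let $m$ be the dimension, and suppose $f_1,\dots,f_j$ are chosen, with $j<h$. Prescribing the pairings of $f$ with them defines an affine subspace of size $2^{m-2j}$. On its direction, $\omega$ has rank at least $4h-4j>0$. So $Q(f)=1$ for at least a quarter of its points.

We must avoid those $f$ for which $\chi(f,\cdot)$, $\chi(\cdot,f)$ or $\omega(f,\cdot)$ lies in the span of the $2j$ earlier forms. There are at most $3\cdot2^{2j+m-4h}<2^{m-2j-2}$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bases}\textup{(a)}]
By Theorem~\ref{th:identity} there is a tuple $A$ of length $h=2^{47}$ that has product $1$ and generates $\Or^-(2^{46},2)$. Let $F=(f_1,\dots,f_h)$ be a frame in $X$ with the same graph, given by Lemma~\ref{lm:embed}. Then $\gen F$ is the free cover of $A$.

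The space $\{y:\chi(y,f_j)=0\text{ for }j<i\}$ has rank at least $2^{49}-2h\ge2^{46}$ and contains $f_i$. By the independence of the linear forms, $f_i$ is not in its radical. So \eqref{eq:delta} and repeated use of Proposition~\ref{pr:remove} give $F\preceq B$. By Lemma~\ref{lm:attach},
\[
B\sim(w_1,\dots,w_t,F),
\]
with every $w_i$ attached to $F$.

The space $\gen{w_i,\dots,w_t,F}$ has rank at least $2^{46}$, and $w_i$ is not in its radical. Repeated use of Proposition~\ref{pr:remove}, now on $B'$, gives $B'\sim(w_1,\dots,w_t,F')$, where $F'$ is a full distinguished basis of $\gen F$.

By Lemmas~\ref{lm:iota} and~\ref{lm:generate}, the image of $F'$ modulo the radical of $\gen F$ has product $1$ and generates the same group as $A$. By Theorem~\ref{th:identity}, we may assume that this image is $A$. Since $Q$ vanishes on that radical, Lemma~\ref{lm:lift} gives $F'\sim F$.
\end{proof}

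\begin{proof}[Proof of Theorem~\ref{th:product}]
Necessity is clear. By Theorem~\ref{th:bases}(a) and Lemma~\ref{lm:generate}, it suffices to show that the free cover $(X,\chi,p)$ is determined up to isomorphism by $G$, the length $r$ and the product $g$.

Let $F=\ker(1+g)$. We have $R=\ker p$, and $\chi(y,\rho)=\chi(\rho,y)$ for $\rho\in R$. The map $\iota$ is injective, and $\iota V$ is the annihilator of $R$ under $\chi$. By Lemma~\ref{lm:iota}, $R\cap\iota V=\iota F$. Choose a complement $K$ of $\iota F$ in $R$. Then $\chi$ is nondegenerate on $K$, and $X=X_0\perp K$ with respect to $\chi$.

The space $X_0$ contains $\iota V$, and $p$ maps it onto $V$ with kernel $\iota F$. Since $Q(\iota v)=\omega(gv,v)$ vanishes for $v\in F$, we have $Q=q\circ p$ on $X_0$ for a quadratic form $q$ on $V$. The identity $q(v+gv)=\omega(gv,v)$ says that $q$ is $g$-invariant.

If $G$ is orthogonal, then $q$ is its form and $K$ is alternating. If $G$ is symplectic, then $K$ contains a vector $y_1$ with $Q(y_1)=1$. For $v\in F$, replace $K$ by $\{y+\chi(y,y_1)\iota v:y\in K\}$. This replaces $X_0$ by $\{z+\omega(pz,v)y_1:z\in X_0\}$, and $q$ by $q+\omega(\cdot,v)$. Every $g$-invariant form polarizing to $\omega$ arises in this way, so we may prescribe $q$.

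In both cases $K$ is determined up to isometry. Indeed, it has dimension $r-\dim V-\dim F$, and a nondegenerate symmetric form over $\F$ is classified by its dimension and by whether it is alternating.

It remains to recover $X_0$ from $g$ and $q$. Choose a complement $D$ of $(1+g)V=F^\perp$ in $V$, and a section $\sigma\colon D\to X_0$ of $p$. Then $X_0=\iota V\oplus\sigma D$. In this decomposition, $g$ and $\omega$ determine $p$ and all values of $\chi$ with an argument in $\iota V$.

The remaining form $\chi(\sigma d,\sigma d')$ has diagonal $q$, so it is determined up to an alternating form. Replacing $\sigma$ by $\sigma+\iota\lambda$, for a linear map $\lambda\colon D\to F$, adds $\omega(d,\lambda d')+\omega(d',\lambda d)$ to it. Since $\omega$ pairs $D$ and $F$ perfectly, this can be any alternating form.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGRW} B.~Baumeister, T.~Gobet, K.~Roberts and P.~Wegener, On the Hurwitz action in finite Coxeter groups, \emph{J. Group Theory} 20 (2017), 103--131.
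\bibitem{Brieskorn} E.~Brieskorn, Automorphic sets and braids and singularities, \emph{Contemp. Math.} 78 (1988), 45--115.
\bibitem{BH} R.~Brown and S.~P. Humphries, Orbits under symplectic transvections II: the case $K=\F$, \emph{Proc. London Math. Soc.} (3) 52 (1986), 532--556.
\bibitem{Clebsch} A.~Clebsch, Zur Theorie der Riemann'schen Fl\"ache, \emph{Math. Ann.} 6 (1873), 216--230.
\bibitem{Cuypers} H.~Cuypers, Line graphs of multi-graphs and the forbidden graph $E_6$, preprint, 2021.
\bibitem{Dieudonne} J.~Dieudonn\'e, \emph{La g\'eom\'etrie des groupes classiques}, Springer, 1955.
\bibitem{Ebeling} W.~Ebeling, Distinguished bases and monodromy of complex hypersurface singularities, arXiv:1905.12435.
\bibitem{Fried} M.~D. Fried, Alternating groups and moduli space lifting invariants, \emph{Israel J. Math.} 179 (2010), 57--125.
\bibitem{FV} M.~D. Fried and H.~V\"olklein, The inverse Galois problem and rational points on moduli spaces, \emph{Math. Ann.} 290 (1991), 771--800.
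\bibitem{HL} C.~Hertling and K.~Larabi, Unimodular bilinear lattices, automorphism groups, vanishing cycles, monodromy groups, distinguished bases, braid group actions and moduli spaces from upper triangular matrices, arXiv:2412.16570.
\bibitem{Hurwitz} A.~Hurwitz, Ueber Riemann'sche Fl\"achen mit gegebenen Verzweigungspunkten, \emph{Math. Ann.} 39 (1891), 1--60.
\bibitem{Janssen} W.~A.~M. Janssen, Skew-symmetric vanishing lattices and their monodromy groups, \emph{Math. Ann.} 266 (1983), 115--133.
\bibitem{Kanev} V.~Kanev, Hurwitz spaces of Galois coverings of $\mathbb P^1$ with Galois groups Weyl groups, arXiv:math/0508134.
\bibitem{Kluitmann} P.~Kluitmann, Hurwitz action and finite quotients of braid groups, \emph{Contemp. Math.} 78 (1988), 299--325.
\bibitem{LR} J.~B. Lewis and V.~Reiner, Circuits and Hurwitz action in finite root systems, arXiv:1603.05969.
\bibitem{LW} J.~B. Lewis and J.~Wang, The Hurwitz action in complex reflection groups, arXiv:2105.08104.
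\bibitem{McL} J.~McLaughlin, Some subgroups of $\mathrm{SL}_n(\F)$, \emph{Illinois J. Math.} 13 (1969), 108--115.
\bibitem{Seven} A.~I. Seven, Orbits of groups generated by transvections over $\F$, \emph{J. Algebraic Combin.} 21 (2005), 449--474.
\bibitem{Sj} J.~Sj\"ostrand, Orbits under dual symplectic transvections, arXiv preprint, December 2023.
\bibitem{Wood} M.~M. Wood, An algebraic lifting invariant of Ellenberg, Venkatesh, and Westerland, \emph{Res. Math. Sci.} 8 (2021).
\end{thebibliography}
\end{document}
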